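\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathscr E}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\GL}{\mathrm{GL}^+(d)}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\qg}{{q_{\mathsf G}}}
\newcommand{\qp}{{q_{\mathsf P}}}
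\newcommand{\qf}{{q_{\mathsf F}}}
\newcommand{\qga}{{q_\gamma}}
\newcommand{\qphi}{{q_\Phi}}

\begin{document}

\title{Global existence for viscoplasticity at finite strain\\
via an explicit Euler scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mielke, Rossi, and Savar\'e proved that a model of gradient viscoplasticity at
finite strain has global solutions in the sense of an energy-dissipation
inequality (EDI). We give a short, self-contained proof of their theorem. It uses
an explicit Euler scheme in which the plastic rate is confined to a large ball of
the energy space. The discrete EDI is then Taylor's formula, and the limit is
taken by convexity and by Fatou's lemma for one scalar function. Variational
interpolants, Young measures, and the calculus of Fr\'echet subdifferentials are
not needed.
\end{abstract}

\section{Introduction}

This paper concerns the rate-dependent plastic flow of a body
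$\Omega\subset\R^d$ at large strain. The unknowns are the \emph{deformation}
$\varphi$ and the \emph{plastic tensor} $P$. They determine the elastic strain
through the multiplicative decomposition $\nabla\varphi=F_{\mathrm{el}}P$ of
\cite{Lee}. The elastic energy cannot be convex, and one works with polyconvex
densities instead \cite{Ball77}. In this setting global existence was proved by
Mainik and Mielke \cite{MM} for rate-independent flow, and by Mielke, Rossi, and
Savar\'e \cite{MRS} for rate-dependent flow. Our aim is a simpler proof of the
main theorem of \cite{MRS}.

\subsection{The viscoplastic model}

The stored energy and the dissipation potential are
\begin{align}
\cI(t,\varphi,P)&=\int_\Omega\Big(\tfrac1\qg|\nabla P|^\qg+K(P)
 +W(x,\nabla\varphi P^{-1})\Big)\dd x-\pair{\ell(t)}{\varphi},\label{eq:I}\\
\Psi_P(V)&=\int_\Omega R(x,VP^{-1})\dd x.\label{eq:Psi}
\end{align}
Here $K$ describes hardening and $\ell$ is the load. The deformation is in
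equilibrium at each time, and $P$ obeys a flow rule:
\begin{equation}\label{eq:system}
\varphi(t)\ \text{minimizes}\ \cI(t,\cdot,P(t)),\qquad
0\in\partial\Psi_{P}(\dot P)+\Xi,\qquad \Xi=\D_P\cI(t,\varphi,P).
\end{equation}
In the spirit of \cite{DMT}, the inclusion is replaced in \cite{MRS} by the
integrated form of
\begin{equation}\label{eq:formal}
\frac{\mathrm d}{\mathrm dt}\cI(t,\varphi,P)+\Psi_P(\dot P)+\Psi_P^*(-\Xi)
\le-\pair{\dot\ell}{\varphi}.
\end{equation}
The two are equivalent when the energy satisfies a chain rule.

\subsection{Variational approaches: implicit versus explicit schemes}

The proof in \cite{MRS} applies the abstract theory of \cite{MRS13} to the reduced
energy $\cE(t,P)=\min_\varphi\cI(t,\varphi,P)$, which is neither convex nor smooth.
It starts from the implicit Euler scheme and has three layers.
\begin{enumerate}
\item The term $\Psi^*$ is brought into the discrete inequality by De Giorgi's
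variational interpolant \cite{AGS} and the estimate \cite[Lem.\,6.1]{MRS13}.
\item Euler--Lagrange equations for the incremental problems come from a sum rule
\cite[Prop.\,4.2]{MRS13}. It requires a comparison of two subdifferentials of
$\cE$ and a closedness property.
\item The limit is taken with Young measures on an infinite-dimensional space
\cite[App.\,A]{MRS13}, which keep track of force and power together.
\end{enumerate}
We know of no other proof of the theorem. Related general theory has developed
since. Mielke and Rossi \cite{MR} removed a differentiability condition on $\Psi$
from the first layer. Pinzi, Riva, and Savar\'e \cite{PRS} solve doubly nonlinear
equations without time discretization, using a superposition principle, a minimax
theorem, and a Hamilton--Jacobi inequality.

Other discrete constructions of descent curves are also known. Marino, Saccon, and
Tosques \cite{MST} minimize the energy over small balls, and Drusvyatskiy, Ioffe,
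and Lewis \cite{DIL} project onto successive sublevels. An explicit scheme with
bounded velocities is used for dissipative evolutions of probability measures in
\cite{CSS}.

\subsection{The main result and the method}

Inequality \eqref{eq:formal} bounds the energy only from above. In a time step we
may therefore freeze $\varphi$, and then $\cI$ is smooth as a function of
$P\in W^{1,\qg}$. Given $P^k$, we take a minimizer $\varphi^k$, compute the force
$\Xi^k$, and set
\[
P^{k+1}=P^k+\tau V^k,\quad\text{where $V^k$ maximizes }
-\pair{\Xi^k}{V}-\Psi_{P^k}(V)\ \text{ over }\ \|V\|_{W^{1,\qg}}\le n.
\]
The maximal value $\Sigma_n$ is a truncation of $\Psi^*_{P^k}(-\Xi^k)$, and by
construction
\[
\pair{\Xi^k}{V^k}=-\Psi_{P^k}(V^k)-\Sigma_n .
\]
If $\tau$ is small in terms of $n$, Taylor's formula turns this identity into a
discrete version of \eqref{eq:formal}. This replaces the first two layers. For the
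third, we add the work of the load to $\Sigma_n$, apply Fatou's lemma to this
scalar quantity, and identify the limit at each fixed time. The forces never have
to converge as functions of time.

The remaining ideas are known. The expansion of the elastic energy under a
multiplicative stress control follows \cite{Ball02,MM,MRS}. The lower bound on
$\det P$ is the argument of Healey and Kr\"omer \cite{HK}. That convergence of
energies forces convergence of stresses is due to Dal Maso, Francfort, and Toader
\cite[Lem.\,4.11]{DFT}, see also \cite[Prop.\,3.3]{FM}. Those two papers also use
time-dependent subsequences, and Fatou's lemma is applied to slopes in \cite{AGS}.
We prove these steps in the form needed and use no result of \cite{MRS,MRS13}.

Section~\ref{s:2} states the theorem and Section~\ref{s:3} proves it.
Section~\ref{s:4}, which is not needed for that proof, recovers the existence
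result of \cite{MRS} for a regularized model. We do not address the chain rule for
the unregularized energy, which is left open in \cite{MRS}.

\section{Assumptions and main result}\label{s:2}

We write $A:B=\operatorname{tr}(AB^{\mathsf T})$, $|A|^2=A:A$, and
$\GL=\{A\in\R^{d\times d}:\det A>0\}$. The vector of all minors of $A$ is
$\mathbb M(A)$.

\medskip\noindent\textbf{Setup:}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let
$\Gamma_{\mathrm{Dir}}\subset\partial\Omega$ have positive surface measure. Fix
$T>0$, $p\in(1,\infty)$, $p'=p/(p-1)$, and exponents $\qg,\qp,\qf,\qga>d$ with
\begin{equation}\label{Q}\tag{Q}
\frac1\qphi:=\frac1\qf+\frac1\qp<\frac1d,\qquad \frac1\qga+\frac1\qg<\frac1d .
\end{equation}
We use the separable reflexive spaces
\[
X=L^p(\Omega;\R^{d\times d}),\qquad Y=W^{1,\qg}(\Omega;\R^{d\times d}),\qquad
Z=W^{1,\qphi}(\Omega;\R^d).
\]
The space $Y$ is dense in $X$ and compactly embedded in
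$\mathrm C^0(\overline\Omega;\R^{d\times d})$. We give it the equivalent norm
$\|V\|_Y=\|V\|_\infty+\|\nabla V\|_{L^\qg}$. The admissible states are
\[
\cF=\{\varphi\in Z:\varphi=\varphi_{\mathrm{Dir}}\text{ on }\Gamma_{\mathrm{Dir}}\},
\qquad \cP=\{P\in Y:\det P>0\text{ a.e.}\}.
\]

\noindent\textbf{Assumptions on the stored energy:}
The functional $\cI$ is given by \eqref{eq:I} on $[0,T]\times\cF\times\cP$ and is
$\infty$ elsewhere. We assume $\ell\in\mathrm C^1([0,T];Z^*)$ and, with positive
constants $C_i$,
\begin{equation}\label{K}\tag{K}
K\in\mathrm C^2(\GL),\qquad K(P)\ge C_1\big(|P|^\qp+(\det P)^{-\qga}\big)-C_2 .
\end{equation}
The density $W:\Omega\times\R^{d\times d}\to[0,\infty]$ is finite exactly on
$\Omega\times\GL$. It is coercive and polyconvex:
\begin{align}
&W(x,F)\ge j(x)+C_3|F|^\qf\quad\text{for some }j\in L^1(\Omega),
 \label{W1}\tag{W$_1$}\\
&W(x,F)=\mathbb W(x,\mathbb M(F))\quad\text{for a normal integrand $\mathbb W$
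 with $\mathbb W(x,\cdot)$ convex}.\label{W2}\tag{W$_2$}
\end{align}
Moreover, $W(x,\cdot)$ is differentiable on $\GL$, and there is $\delta>0$ such
that the \emph{Mandel tensor} $M(x,F)=F^{\mathsf T}\D_FW(x,F)$ satisfies
\begin{equation}\label{W3}\tag{W$_3$}
\begin{aligned}
|M(x,F)|&\le C_4\,(1+W(x,F)),\\
|M(x,FN)-M(x,F)|&\le C_5\,|N-\one|\,(1+W(x,F))
\end{aligned}
\end{equation}
for all $F,N\in\GL$ with $|N-\one|<\delta$.

\medskip\noindent\textbf{Assumptions on the dissipation potential:}
The density $R\ge0$ in \eqref{eq:Psi} is a normal integrand such that, for a.a.\ $x$,
\begin{equation}\label{R}\tag{R}
R(x,\cdot)\text{ is convex},\quad R(x,0)=0,\quad
C_6^{-1}|V|^p-C_6\le R(x,V)\le C_6(1+|V|^p).
\end{equation}
A star denotes the convex conjugate of $R(x,\cdot)$, or of $\Psi_P$ on $X$.

\medskip\noindent\textbf{The solution concept:}
Set $\cE(t,P)=\inf_\varphi\cI(t,\varphi,P)$. When this is finite, $\cM(t,P)$ is the
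set of minimizers. At a state of finite energy we define the \emph{force}
$\xi(\varphi,P)\in Y^*$ by
\begin{equation}\label{eq:xi}
\begin{aligned}
\pair{\xi(\varphi,P)}{V}&=\int_\Omega\Big(|\nabla P|^{\qg-2}\,\nabla P\cdot\nabla V
 +b(\varphi,P):V\Big)\dd x,\\
b(\varphi,P)&=\D K(P)-M(x,\nabla\varphi P^{-1})P^{-\mathsf T}.
\end{aligned}
\end{equation}
Lemma~\ref{l:taylor} shows that $\xi=\D_P\cI$. We write $\xi\in X^*$ if $\xi$
extends continuously to $X$. The \emph{power} is
\[
\mathfrak P(t,P,\Xi)=\sup\big\{-\pair{\dot\ell(t)}{\psi}:\ \psi\in\cM(t,P),\
\xi(\psi,P)=\Xi\big\}.
\]

\begin{definition}[EDI solution, {\cite[Def.\,2.1]{MRS}}]\label{d:EDI}
An absolutely continuous curve $P:[0,T]\to X$ is an \emph{EDI solution} if there
are $\Xi\in L^1(0,T;X^*)$ and $\EE\in\mathrm{BV}([0,T])$ such that
\begin{enumerate}
\item $\Xi(t)\in\{\xi(\psi,P(t)):\psi\in\cM(t,P(t))\}$ for a.a.\ $t$;
\item $\EE(t)\ge\cE(t,P(t))$ for all $t$, with equality for $t=0$ and for a.a.\ $t$;
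\item for all $0\le s\le t\le T$,
\[
\EE(t)+\int_s^t\big(\Psi_P(\dot P)+\Psi_P^*(-\Xi)\big)\dd r
\le\EE(s)+\int_s^t\mathfrak P(r,P,\Xi)\dd r .
\]
\end{enumerate}
\end{definition}

\noindent\textbf{Statement of the main result:}

\begin{theorem}[Existence of EDI solutions, {\cite[Thm.\,3.3]{MRS}}]\label{t:main}
Under the above assumptions, let $P_0\in\cP$ satisfy $\cE(0,P_0)<\infty$. Then
there are
\[
P\in L^\infty(0,T;Y)\cap W^{1,p}(0,T;X),\qquad \varphi\in L^\infty(0,T;Z)
\]
with $P(0)=P_0$ and $\varphi(t)\in\cM(t,P(t))$ for all $t$, such that
$\Xi:=\xi(\varphi,P)$ lies in $L^{p'}(0,T;X^*)$ and $P$ is an EDI solution with this
$\Xi$. Moreover, for $s=0$ and for a.a.\ $s\in(0,T)$, and for all $t\in(s,T]$,
\begin{equation}\label{eq:EDI}
\begin{aligned}
\cI(t,\varphi(t),P(t))&+\int_s^t\!\!\int_\Omega\Big(R(x,\dot PP^{-1})
 +R^*(x,-\Xi P^{\mathsf T})\Big)\dd x\dd r\\
&\le\cI(s,\varphi(s),P(s))-\int_s^t\pair{\dot\ell(r)}{\varphi(r)}\dd r .
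\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}[Comparison of the statements]\upshape
(i) In \cite{MRS} it is also assumed that $2/\qga+1/\qg<1/d$ and that
$R^*(x,\cdot)$ is constant on each set $\partial R(x,V)$. We need neither.

(ii) Finiteness of $\cE(0,P_0)$ is implicit in \cite[Thm.\,3.3]{MRS}. It is assumed
in the abstract theorem applied there, and it is necessary, since
Definition~\ref{d:EDI} requires $\cE(0,P_0)=\EE(0)\in\R$.

(iii) The force is defined in \cite{MRS} as $\D_P\cI$. Its explicit formula in the
arXiv version has a plus sign before the Mandel term. This is a misprint:
differentiating $P^{-1}$ gives the minus sign in \eqref{eq:xi}.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:3}

We split $\cI(t,\varphi,P)=\cG(P)+\cJ(t,\varphi,P)$, where
$\cG(P)=\frac1\qg\int_\Omega|\nabla P|^\qg\dd x$. Constants $c_S,C_S>0$ depend only
on the data and on an energy level $S$, and may change from line to line.

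\subsection{Basic properties of $\cI$}

\begin{lemma}[Coercivity and lower semicontinuity]\label{l:basic}
\textup{(a)} The function $\cI(t,\varphi,P)-\|\varphi\|_Z$ is bounded below. If
$\cI(t,\varphi,P)\le S$, then
\begin{equation}\label{eq:bounds}
\|\varphi\|_Z+\|P\|_Y+\|P^{-1}\|_\infty+\int_\Omega W(x,\nabla\varphi P^{-1})\dd x
\le C_S .
\end{equation}
\textup{(b)} If $t_n\to t$, $\varphi_n\wto\varphi$ in $Z$, and $P_n\wto P$ in $Y$, then
\[
\cI(t,\varphi,P)\le\liminf_n\cI(t_n,\varphi_n,P_n),\qquad
\cE(t,P)\le\liminf_n\cE(t_n,P_n).
\]
Moreover, $\cM(t,P)\ne\emptyset$ whenever $\cE(t,P)<\infty$.
\end{lemma}

\begin{proof}
\textbf{Ad (a):} Put $F=\nabla\varphi P^{-1}$. By \eqref{Q} and Young's inequality,
$|\nabla\varphi|^\qphi\le|F|^\qf+|P|^\qp$. We use \eqref{K}, \eqref{W1}, and
Poincar\'e's inequality on $\cF$, and absorb the load, which is linear in $\varphi$.
This gives, for some $c,C>0$,
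\[
\cI(t,\varphi,P)\ge c\|\varphi\|_Z^\qphi+c\int_\Omega\Big(|\nabla P|^\qg+|P|^\qp
+(\det P)^{-\qga}+W(x,F)\Big)\dd x-C .
\]
Only the bound on $P^{-1}$ remains. By Morrey's inequality, $\det P$ is H\"older
continuous with exponent $\alpha=1-d/\qg$ and constant $C_S$. Let $m\ge0$ be its
minimum on $\overline\Omega$, attained at $x_0$. Since $\Omega$ is Lipschitz,
$|\Omega\cap B_r(x_0)|\ge cr^d$ for $0<r\le1$. Hence
\[
C_S\ge\int_\Omega(\det P)^{-\qga}\dd x\ge cr^d\,(m+C_Sr^\alpha)^{-\qga},
\qquad\text{so}\qquad m\ge c_Sr^{d/\qga}-C_Sr^\alpha .
\]
By \eqref{Q} we have $d/\qga<\alpha$. A small $r$ depending on $S$ thus bounds $m$
away from zero, and Cramer's rule bounds $P^{-1}$.

\textbf{Ad (b):} We may assume $\cI(t_n,\varphi_n,P_n)\le S$. By (a), the values of
all $P_n$ lie in a compact subset of $\GL$. So $P_n\to P$, $P_n^{-1}\to P^{-1}$, and
$K(P_n)\to K(P)$ uniformly. The set $\cF$ is weakly closed, the load term converges,
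and $\cG$ is weakly lower semicontinuous.

Since $\qphi>d$, weak convergence in $Z$ implies
$\mathbb M(\nabla\varphi_n)\wto\mathbb M(\nabla\varphi)$ in $L^1$, see \cite{Ball77}.
The Cauchy--Binet formula then gives
$\mathbb M(\nabla\varphi_nP_n^{-1})\wto\mathbb M(\nabla\varphi P^{-1})$ in $L^1$. As
$W\ge0$, we may replace $\mathbb W$ by $\max\{\mathbb W,0\}$. The functional
$u\mapsto\int_\Omega\mathbb W(x,u)\dd x$ is then convex and, by Fatou's lemma, lower
semicontinuous on $L^1$. Hence it is weakly lower semicontinuous. This proves the
claim for $\cI$. The other two claims follow from it and (a) by the direct method.
\end{proof}

Adding a constant to $K$ does not affect the theorem, so from now on we assume
\begin{equation}\label{eq:norm}
\cI(t,\varphi,P)\ge1+\|\varphi\|_Z .
\end{equation}

\begin{lemma}[Taylor's formula]\label{l:taylor}
Let $\beta=\min\{1,\qg-1\}>0$. For each $S$ there is $\rho_S\in(0,1]$ with the
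following property. If $\cI(t,\varphi,P)\le S$ and $V\in Y$, then $b=b(\varphi,P)$ and
$\xi=\xi(\varphi,P)$ satisfy $\|b\|_{L^1}\le C_S$ and
\begin{align}
\Big|\cJ(t,\varphi,P{+}V)-\cJ(t,\varphi,P)-\int_\Omega b:V\dd x\Big|
 &\le C_S\|V\|_\infty^2&&\text{if }\|V\|_\infty\le\rho_S,\label{eq:TJ}\\
\big|\cI(t,\varphi,P{+}V)-\cI(t,\varphi,P)-\pair{\xi}{V}\big|
 &\le C_S\|V\|_Y^{1+\beta}&&\text{if }\|V\|_Y\le\rho_S.\label{eq:TI}
\end{align}
\end{lemma}

\begin{proof}
The bound on $b$ follows from \eqref{W3} and \eqref{eq:bounds}. Let $F\in\GL$,
$|A|\le\min\{1/2,\delta/3\}$, and $N_s=(\one+sA)^{-1}$ for $s\in[0,1]$. Then
$N_s\in\GL$, $|N_s-\one|\le2|A|$, and
\[
\frac{\mathrm d}{\mathrm ds}W(x,FN_s)=-\D_FW(x,FN_s):FN_sAN_s=-M(x,FN_s):AN_s .
\]
By \eqref{W3}, this differs from $-M(x,F):A$ by at most $C|A|^2(1+W(x,F))$. The mean
value theorem gives
\begin{equation}\label{eq:TW}
\big|W(x,F(\one{+}A)^{-1})-W(x,F)+M(x,F):A\big|\le C|A|^2(1+W(x,F)).
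\end{equation}
Take $F=\nabla\varphi P^{-1}$ and $A=VP^{-1}$, so that
$F(\one{+}A)^{-1}=\nabla\varphi(P{+}V)^{-1}$ and $M:A=MP^{-\mathsf T}:V$. For small
$\rho_S$, the values of $P+sV$ stay in a compact subset of $\GL$ depending only on
$S$, on which $\D^2K$ is bounded. Integrating \eqref{eq:TW} and the Taylor expansion
of $K$, and using \eqref{eq:bounds}, we get \eqref{eq:TJ}.

Finally, for $q=\qg$ we have the elementary inequality
\[
\big|\tfrac1q|a+v|^q-\tfrac1q|a|^q-|a|^{q-2}a\cdot v\big|
\le C(|a|+|v|)^{q-1-\beta}|v|^{1+\beta}.
\]
By H\"older's inequality, the first-order expansion of $\cG$ thus has a remainder of
at most $C_S\|V\|_Y^{1+\beta}$. Adding \eqref{eq:TJ} gives \eqref{eq:TI}.
\end{proof}

\subsection{Properties of the truncated slopes}

Let $\cI(t,\varphi,P)\le S$ and $\xi=\xi(\varphi,P)$. By \eqref{R} and
\eqref{eq:bounds}, $\Psi_P$ is convex and continuous on $X$, and
\begin{equation}\label{eq:growth}
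c_S\|V\|_X^p-C_S\le\Psi_P(V)\le C_S(1+\|V\|_X^p).
\end{equation}
Define the \emph{truncated slopes} and the \emph{slope} by
\begin{equation}\label{eq:slopes}
\Sigma_n(\varphi,P)=\max_{\|V\|_Y\le n}\big({-}\pair{\xi}{V}-\Psi_P(V)\big),\qquad
\Sigma(\varphi,P)=\sup_{V\in Y}\big({-}\pair{\xi}{V}-\Psi_P(V)\big).
\end{equation}
The maximum exists because balls of $Y$ are weakly compact. It is nonnegative
because $\Psi_P(0)=0$.

If $\Sigma(\varphi,P)<\infty$, then $\xi$ is bounded on $\{V\in Y:\|V\|_X\le1\}$ by
\eqref{eq:growth}. Since $Y$ is dense in $X$, we get $\xi\in X^*$ and
\begin{equation}\label{eq:dual}
\Sigma(\varphi,P)=\Psi_P^*(-\xi)=\int_\Omega R^*(x,-\xi P^{\mathsf T})\dd x
\ge c_S\|\xi\|_{X^*}^{p'}-C_S .
\end{equation}
For the second equality, substitute $V=UP$ and use that the conjugate of
$U\mapsto\int_\Omega R(x,U)\dd x$ on $L^p$ is $A\mapsto\int_\Omega R^*(x,A)\dd x$,
see \cite{Roc}. The inequality is the conjugate of the upper bound in
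\eqref{eq:growth}.

\begin{lemma}[Lower semicontinuity of the slopes]\label{l:slope}
Let $n\to\infty$ along a subset of $\N$, and let $t_n\to t$, $\varphi_n\wto\varphi$ in
$Z$, and $P_n\wto P$ in $Y$. Assume $\cE(t_n,P_n)\le S$, $\varphi_n\in\cM(t_n,P_n)$,
and $\sup_n\Sigma_n(\varphi_n,P_n)<\infty$. Then
\[
\varphi\in\cM(t,P),\qquad \cE(t_n,P_n)\to\cE(t,P),\qquad
\Sigma(\varphi,P)\le\liminf_n\Sigma_n(\varphi_n,P_n).
\]
\end{lemma}

\begin{proof}
Write $\xi_n$, $b_n$, $\Sigma_n$ for the values at $(\varphi_n,P_n)$.

\textbf{Step 1: convergence of the energies.}
The differences $U_n=P_n-P$ are bounded in $Y$ and tend to $0$ uniformly. Fix
$\lambda>0$. For large $n$ we have $\|\lambda U_n\|_Y\le n$ and
$\|\lambda U_n\|_\infty\le1$. Testing \eqref{eq:slopes} with $V=-\lambda U_n$ gives
\[
\lambda\pair{\xi_n}{U_n}\le\Sigma_n+\Psi_{P_n}(-\lambda U_n)\le C,
\]
with $C$ independent of $\lambda$. Hence $\limsup_n\pair{\xi_n}{U_n}\le0$. Since
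$\cG$ is convex and $b_n$ is bounded in $L^1$,
\[
\limsup_n\big(\cG(P_n)-\cG(P)\big)
\le\limsup_n\Big(\pair{\xi_n}{U_n}-\int_\Omega b_n:U_n\dd x\Big)\le0 .
\]
By Lemma~\ref{l:basic}, $\cE(t,P)\le S$ and there is $\psi\in\cM(t,P)$. By
\eqref{eq:TJ}, $\cJ(t_n,\psi,P_n)\to\cJ(t,\psi,P)$. Therefore
\[
\limsup_n\cE(t_n,P_n)\le\limsup_n\cI(t_n,\psi,P_n)\le\cE(t,P)
\le\cI(t,\varphi,P)\le\liminf_n\cI(t_n,\varphi_n,P_n).
\]
As $\cI(t_n,\varphi_n,P_n)=\cE(t_n,P_n)$, equality holds throughout. This proves the
first two claims.

\textbf{Step 2: the slopes.}
Fix $V\in Y$. For small $h>0$, \eqref{eq:TI} gives
\[
h\pair{\xi_n}{V}\le\cI(t_n,\varphi_n,P_n)-\cI(t_n,\varphi_n,P_n{-}hV)+Ch^{1+\beta}.
\]
Step 1 applies to the first energy and Lemma~\ref{l:basic}(b) to the second, so
\[
\limsup_n\pair{\xi_n}{V}\le\frac{\cI(t,\varphi,P)-\cI(t,\varphi,P{-}hV)}{h}+Ch^\beta .
\]
As $h\downarrow0$, the right-hand side tends to $\pair{\xi(\varphi,P)}{V}$ by
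\eqref{eq:TI}. Also $\Psi_{P_n}(V)\to\Psi_P(V)$ by dominated convergence. Since
$\|V\|_Y\le n$ for large $n$, we obtain
\[
\liminf_n\Sigma_n\ge-\pair{\xi(\varphi,P)}{V}-\Psi_P(V).
\]
It remains to take the supremum over $V$.
\end{proof}

\subsection{The explicit scheme}

Put $L=\max_t\|\dot\ell(t)\|_{Z^*}$ and $S=\mathrm e^{(L+1)T}\cE(0,P_0)$. Given
$n\in\N$, choose a time step $\tau=T/N$, $N\in\N$, so small that, with the constants
of \eqref{eq:TI},
\begin{equation}\label{eq:tau}
n\tau\le\rho_S/n,\qquad C_S(n\tau)^{1+\beta}\le\tau/n .
\end{equation}
Let $t_k=k\tau$ and $P^0=P_0$. Choose recursively
\begin{equation}\label{eq:scheme}
\varphi^k\in\cM(t_k,P^k),\qquad V^k\text{ attaining }\Sigma_n(\varphi^k,P^k),\qquad
P^{k+1}=P^k+\tau V^k .
\end{equation}

\begin{lemma}[Discrete EDI]\label{l:discrete}
The scheme defines $(\varphi^k,P^k)$ for $0\le k\le N$. The energies
$e^k=\cE(t_k,P^k)$ satisfy $e^k\le S$ and, for $k<N$,
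\begin{equation}\label{eq:discrete}
e^{k+1}+\int_{t_k}^{t_{k+1}}\Big(\Psi_{P^k}(V^k)+\Sigma_n(\varphi^k,P^k)
+\pair{\dot\ell(r)}{\varphi^k}\Big)\dd r\le e^k+\frac\tau n .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $k<N$ and $e^k\le(1+(L{+}1)\tau)^ke^0$, which holds for $k=0$. Then
$e^k\le S$, so $\varphi^k$ and $V^k$ exist. By \eqref{eq:TI} and \eqref{eq:tau},
\begin{align*}
e^{k+1}&\le\cI(t_{k+1},\varphi^k,P^k{+}\tau V^k)\\
&\le e^k+\tau\pair{\xi(\varphi^k,P^k)}{V^k}+\frac\tau n
 -\pair{\ell(t_{k+1})-\ell(t_k)}{\varphi^k}.
\end{align*}
Since $\pair{\xi(\varphi^k,P^k)}{V^k}=-\Psi_{P^k}(V^k)-\Sigma_n(\varphi^k,P^k)$, this
is \eqref{eq:discrete}. Dropping the nonnegative terms $\Psi$ and $\Sigma_n$ and using
\eqref{eq:norm}, we get $e^{k+1}\le(1+(L{+}1)\tau)e^k$. This closes the induction.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:main}}

\textbf{Step 1: compactness.}
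Let $\bar t_n$, $\varphi_n$, $P_n$, $e_n$ be the step functions on $[0,T]$ equal to
$t_k$, $\varphi^k$, $P^k$, $e^k$ on $[t_k,t_{k+1})$. Let $\widehat P_n$ be the
piecewise affine interpolant of the $P^k$, and let $V_n$ be its time derivative. Set
\[
g_n(t)=\Sigma_n(\varphi_n(t),P_n(t))+\pair{\dot\ell(t)}{\varphi_n(t)}\ \ge-LS .
\]
Summing \eqref{eq:discrete} gives, for all $0\le s\le t\le T$,
\begin{equation}\label{eq:summed}
e_n(t)+\int_{\bar t_n(s)}^{\bar t_n(t)}\big(\Psi_{P_n}(V_n)+g_n\big)\dd r
\le e_n(s)+\frac Tn .
\end{equation}
By \eqref{eq:growth}, $V_n$ is bounded in $L^p(0,T;X)$. By \eqref{eq:bounds},
$\widehat P_n$ takes values in a fixed ball of $Y$, which is compact in $X$. The
Arzel\`a--Ascoli theorem gives a subsequence and a curve $P\in W^{1,p}(0,T;X)$ with
$P(0)=P_0$,
\[
\widehat P_n\to P\ \text{ in }\mathrm C^0([0,T];X),\qquad
V_n\wto\dot P\ \text{ in }L^p(0,T;X).
\]
The curve $P$ is bounded in $Y$, hence weakly continuous in $Y$. Since
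$\|\widehat P_n(t)-P_n(t)\|_Y\le n\tau\le1/n$, we have $P_n(t)\wto P(t)$ in $Y$ for
every $t$. Along this subsequence define the Borel functions
\[
\EE(t)=\liminf_ne_n(t),\qquad g(t)=\liminf_ng_n(t).
\]
Then $\EE(0)=\cE(0,P_0)$, and $\cE(t,P(t))\le\EE(t)\le S$ for all $t$ by
Lemma~\ref{l:basic}(b).

\medskip\noindent\textbf{Step 2: the limit inequality.}
Fix $s\le t$, and let $\chi_n$, $\chi$ be the indicator functions of
$(\bar t_n(s),\bar t_n(t))$ and $(s,t)$. Then $\chi_nP_n^{-1}\to\chi P^{-1}$ boundedly
and a.e.\ in $(0,T)\times\Omega$. Hence $\chi_nV_nP_n^{-1}\wto\chi\dot PP^{-1}$ in
$L^p((0,T)\times\Omega)$. On this space $U\mapsto\iint R(x,U)\dd x\dd r$ is convex and
continuous, hence weakly lower semicontinuous, and $R(x,0)=0$. This handles the first
integral term in \eqref{eq:summed}. For the second, we apply Fatou's lemma to
$\chi_ng_n\ge-LS$. Taking lower limits gives
\begin{equation}\label{eq:limit}
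\EE(t)+\int_s^t\big(\Psi_P(\dot P)+g\big)\dd r\le\EE(s)\qquad
\text{for all }0\le s\le t\le T .
\end{equation}
In particular $g\in L^1(0,T)$. Also $t\mapsto\EE(t)-LSt$ is nonincreasing, so
$\EE\in\mathrm{BV}([0,T])$.

\medskip\noindent\textbf{Step 3: identification at a fixed time.}
Let $g(t)<\infty$. Pass to a subsequence, depending on $t$, along which
$g_n(t)\to g(t)$ and $\varphi_n(t)\wto\psi$ in $Z$. The truncated slopes are bounded
along it, so Lemma~\ref{l:slope} applies. It gives $\EE(t)\le\cE(t,P(t))$ and
\begin{equation}\label{eq:good}
\psi\in\cM(t,P(t)),\qquad \Sigma(\psi,P(t))+\pair{\dot\ell(t)}{\psi}\le g(t).
\end{equation}
Thus $\EE(t)=\cE(t,P(t))$ for a.a.\ $t$. If $g(t)=\infty$, every $\psi\in\cM(t,P(t))$
satisfies \eqref{eq:good}. So \eqref{eq:good} has a solution for every $t$.

\medskip\noindent\textbf{Step 4: measurable selection.}
We use the projection and selection theorems \cite[Thms.\,III.22--23]{CV}. If a
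subset of $[0,T]\times Z$ belongs to the product of the Lebesgue and Borel
$\sigma$-algebras, then its projection to $[0,T]$ is Lebesgue measurable. If all its
$t$-sections are nonempty, it contains the graph of a Lebesgue measurable map.

For $V\in Y$, the functions $(t,\psi)\mapsto\cI(t,\psi,P(t){+}V)$ and
$t\mapsto\cE(t,P(t))$ are lower semicontinuous by Lemma~\ref{l:basic}(b). So
$\mathcal A=\{(t,\psi):\psi\in\cM(t,P(t))\}$ is a Borel set. On $\mathcal A$, the
function $\pair{\xi(\psi,P(t))}{V}$ is Borel, being a limit of difference quotients of
$\cI$. The function $t\mapsto\Psi_{P(t)}(V)$ is continuous, and the supremum in
\eqref{eq:slopes} can be taken over a countable dense subset of $Y$. Hence
$\Sigma(\psi,P(t))$ is Borel on $\mathcal A$, and \eqref{eq:good} defines a Borel set.

We obtain a measurable $\varphi:[0,T]\to Z$ such that $\psi=\varphi(t)$ satisfies
\eqref{eq:good} for every $t$. By \eqref{eq:norm}, $\|\varphi(t)\|_Z\le S$.

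\medskip\noindent\textbf{Step 5: the EDI.}
Put $\Xi(t)=\xi(\varphi(t),P(t))$. By \eqref{eq:good} and \eqref{eq:dual}, for a.a.\
$t$ we have $\Xi(t)\in X^*$ and $\|\Xi(t)\|_{X^*}^{p'}\le C(1+|g(t)|)$. The functions
$\pair{\Xi(\cdot)}{V}$ are measurable for $V$ in the dense set $Y$. By Pettis'
theorem, $\Xi\in L^{p'}(0,T;X^*)$. Inserting \eqref{eq:good} into \eqref{eq:limit}
gives
\[
\EE(t)+\int_s^t\big(\Psi_P(\dot P)+\Psi_P^*(-\Xi)\big)\dd r
\le\EE(s)-\int_s^t\pair{\dot\ell}{\varphi}\dd r\qquad\text{for all }s\le t .
\]
We know that $\cI(t,\varphi(t),P(t))=\cE(t,P(t))\le\EE(t)$ for all $t$, with equality
for $t=0$ and for a.a.\ $t$. Together with \eqref{eq:dual}, this proves \eqref{eq:EDI}.

Finally, $-\pair{\dot\ell}{\varphi}\le\mathfrak P(\cdot,P,\Xi)\le LS$. The function
$\mathfrak P(\cdot,P,\Xi)$ is measurable, because its superlevel sets are the
projections of the measurable sets
\[
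\{(t,\psi)\in\mathcal A:\ \xi(\psi,P(t))=\Xi(t),\ -\pair{\dot\ell(t)}{\psi}>a\},
\qquad a\in\R .
\]
Hence $P$ is an EDI solution in the sense of Definition~\ref{d:EDI}.\hfill$\Box$

\section{Energy-dissipation balance for a regularized system}\label{s:4}

The second existence result of \cite{MRS} follows from the same construction. The
chain-rule argument below is essentially that of \cite[Sec.\,5]{MRS}. Let
$\widetilde W:\Omega\times\R^{d\times d}\to[0,\infty]$ be polyconvex in the sense of
\eqref{W2}, and assume that for each $S$
\begin{equation}\label{eq:Wtilde}
W(x,FP^{-1})^{p'}\le C_S(1+\widetilde W(x,F))\qquad
\text{whenever }P\in\GL,\ |P|+|P^{-1}|\le S .
\end{equation}

\begin{corollary}[EDB solutions, {\cite[Thm.\,5.2]{MRS}}]
Let $\eta>0$ and add $\eta\int_\Omega\widetilde W(x,\nabla\varphi)\dd x$ to $\cI$. Then
Theorem~\ref{t:main} holds for the new energy. Moreover, $t\mapsto\cE(t,P(t))$ is
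absolutely continuous, \eqref{eq:system} holds for a.a.\ $t$, and \eqref{eq:EDI} is an
equality for all $s\le t$.
\end{corollary}

\begin{proof}
We count the new term as part of $\cJ$. It is nonnegative, weakly lower
semicontinuous, and independent of $(t,P)$, so Section~\ref{s:3} applies unchanged.

By \eqref{eq:Wtilde}, $W(x,\nabla\varphi P^{-1})$ is now bounded in $L^{p'}$ on energy
sublevels. Thus $b(t):=b(\varphi(t),P(t))$ is bounded in $X^*$, and by \eqref{eq:TW}
the right-hand side of \eqref{eq:TJ} improves to $C_S\|V\|_\infty\|V\|_X$. The curve
$P$ is uniformly continuous with values in $\mathrm C^0(\overline\Omega;\R^{d\times d})$.
Put $J(t)=\cJ(t,\varphi(t),P(t))$ and $U=P(s)-P(t)$. For $|s-t|$ small, the minimality
of $\varphi(s)$ gives
\[
J(s)\le J(t)+\pair{b(t)}{U}-\pair{\ell(s)-\ell(t)}{\varphi(t)}+C\|U\|_\infty\|U\|_X .
\]
Exchanging $s$ and $t$ shows that $J$ is absolutely continuous. Letting $s\to t$ from
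both sides gives $\dot J=\pair{b}{\dot P}-\pair{\dot\ell}{\varphi}$ a.e.

Extended by $\infty$, $\cG$ is convex and lower semicontinuous on $X$. The function
$\zeta=\Xi-b$ lies in $L^{p'}(0,T;X^*)$ and satisfies $\zeta\in\partial\cG(P)$ a.e.,
and $P\in W^{1,p}(0,T;X)$. Under these conditions the convex chain rule \cite{Col}
states that $\cG(P(\cdot))$ is absolutely continuous on $[0,T]$ with derivative
$\pair{\zeta}{\dot P}$. Hence $\cE(\cdot,P(\cdot))$ is absolutely continuous with
derivative $\pair{\Xi}{\dot P}-\pair{\dot\ell}{\varphi}$, and \eqref{eq:EDI} on $[0,T]$
becomes
\[
\int_0^T\big(\Psi_P(\dot P)+\Psi_P^*(-\Xi)+\pair{\Xi}{\dot P}\big)\dd r\le0 .
\]
The integrand is nonnegative by Fenchel's inequality, so it vanishes a.e. This gives
$-\Xi\in\partial\Psi_P(\dot P)$ a.e., and equality in \eqref{eq:EDI}.
\end{proof}

\end{document}
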